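# Invasion fronts in the nonlocal Lotka–Volterra model with free boundaries: semi-waves, sharp asymptotics, acceleration, and the failure of uniform vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how an invader spreads in the competition model with nonlocal diffusion and free boundaries studied by Du, Ni and Shi. Suppose that the invaded state is linearly stable and that the invader's kernel has a finite first moment. We prove that either every front is sublinear, or there is a unique semi-wave and it attracts every successful invasion. This includes strong competition. We find the exact order of the lag $ct-h(t)$ for arbitrary kernels, and a necessary and sufficient condition for the lag to converge. The convergence theorem and the general lag formula appear to be new even for the scalar Fisher–KPP problem. For heavy tails we obtain the law of acceleration, and we show that strong competition changes both its threshold and its exponent. Finally, we disprove the conjecture of Du, Ni and Shi that a bounded range forces uniform vanishing, for every parameter value they left open.

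## 1. Introduction

### 1.1 The model

An invader $u$ with range $(g(t),h(t))$ competes with a native species $v$:

$$
\begin{cases}
u_t=d_1(J_1*u-u)+u(1-u-kv), & g(t)<x<h(t),\\
u=0, & x\notin (g(t),h(t)),\\
v_t=d_2(J_2*v-v)+\gamma v(1-v-bu), & x\in\mathbb R,\\
h'=\mu\int u(t,x)T_1(h-x)\,dx,\\
g'=-\mu\int u(t,x)T_1(x-g)\,dx,
\end{cases}\tag{1.1}
$$

where $T_i(s)=\int_s^\infty J_i$. This is the model of [9], where $b$ is called $h$. We assume throughout:

- $d_1,d_2,\gamma,b,\mu>0$ and $k\ge0$.
- Each $J_i$ is a bounded, continuous, even probability density with $J_i(0)>0$.
- $h(0)=-g(0)=h_0$. The datum $u_0$ is continuous, positive on $(-h_0,h_0)$ and zero elsewhere.
- The native species is established: $v_0$ is bounded and continuous, and $\inf v_0>0$.

There is a unique global solution. It is bounded, with $v>0$, and $u>0$ on $(g,h)$; see [2] and [9, Theorem A]. For $k=0$, the triple $(u,g,h)$ solves the scalar Fisher–KPP problem of [1].

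Put $w=1-v$, $U=(u,w)$ and $\mathcal A_iY=d_i(J_i*Y-Y)$. The equations become $\partial_tU_i=\mathcal A_iU_i+f_i(U)$, with

$$f_1=u(1-k-u+kw),\qquad f_2=\gamma(1-w)(bu-w).$$

The invaded state $E=(u^*,w^*)$ is $(1,1)$ if $b\ge1$, and $\frac{1-k}{1-bk}(1,b)$ if $b,k<1$. It is linearly stable when

$$b>1,\qquad\text{or}\qquad b<1\text{ and }k<1.\tag{S}$$

We say that *the invasion succeeds* if $U(t,\cdot)\to E$ locally uniformly. The first moment condition is

$$\int_0^\infty xJ_1(x)\,dx=\int_0^\infty T_1(s)\,ds<\infty.\tag{J1}$$

### 1.2 What was known

For $0<k<1$, Du, Ni and Shi [9] proved that the invasion succeeds whenever the range is unbounded. Criteria for an unbounded range are in [10], which also records that the invasion fails if $k>1>b$. The paper [9] leaves the speed and the acceleration of the fronts open. It also proves that a bounded range forces $\int u\,dx\to0$, and conjectures that $u\to0$ uniformly in that case.

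For the scalar problem, Du, Li and Zhou [4] proved that $h(t)/t$ tends to a semi-wave speed $c$ under (J1), and to infinity otherwise. Du and Ni refined this in three ways:

- Under a finite second moment, $ct-h(t)$ is bounded, and the solution is trapped between shifted semi-waves up to a decaying error [6].
- For $J_1\asymp|x|^{-\alpha}$, they found the order of $ct-h(t)$ when $2<\alpha\le3$, and of $h(t)$ when $1<\alpha\le2$ [6, 7].
- For kernels with prescribed tail asymptotics, they found exact acceleration rates [8].

The theory for systems in [6] requires a subhomogeneous reaction with only two equilibria, and the same free boundaries for all components. All three requirements fail for (1.1).

With local diffusion, convergence to the semi-wave is known for scalar equations [5], and the speed is known for competition with $k<1$, $b\ne1$ [11, 13]. To our knowledge, the speed in (1.1) was unknown, and convergence to the semi-wave was unknown even for $k=0$.

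### 1.3 Results

Let $\Omega_1=(-\infty,0)$, $\Omega_2=\mathbb R$, and $\mathcal F[\phi]=\mu\int_{-\infty}^0\phi(z)T_1(-z)\,dz$. A *semi-wave* consists of a speed $c>0$ and a continuous nonincreasing profile $\Phi=(\phi,\psi)$ such that

$$
\begin{gathered}
c\Phi_i'+\mathcal A_i\Phi_i+f_i(\Phi)=0\ \text{ in }\Omega_i,\qquad \phi=0\ \text{ on }[0,\infty),\\
\Phi(-\infty)=E,\qquad \psi(+\infty)=0,\qquad c=\mathcal F[\phi].
\end{gathered}\tag{1.2}
$$

A *travelling wave* is a nonincreasing solution of both equations on all of $\mathbb R$, with any real speed, that connects $E$ to $0$.

**Theorem 1 (semi-waves).** *Assume (S) and (J1). Exactly one of the following holds.*

*(a) There is a unique semi-wave, and the invasion succeeds for suitable initial data.*

*(b) Every solution satisfies $h(t)-g(t)=o(t)$.*

*Case (a) holds if $k<1$. It also holds if $k\ge1$ and $b\ge b_0$, where $b_0$ depends only on $k,\gamma,d_1,d_2,J_1$. If $k,b>1$ and there is a travelling wave with speed $c^*$, then (a) holds if and only if $c^*>0$.*

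Define

$$\rho(s)=\int_s^\infty T_1(y)\,dy+kT_2(s),\qquad \Gamma(t)=\int_0^t\rho(s)\,ds.$$

**Theorem 2 (convergence and lag).** *Assume (S) and (J1), let $(c,\Phi)$ be a semi-wave, and let the invasion succeed. Then $h'(t)\to c$ and*

$$\sup_{x\ge0}|U(t,x)-\Phi(x-h(t))|\to0 .$$

*There are constants $C,\kappa>0$ such that*

$$\kappa\Gamma(t)-C\le ct-h(t)\le C\Gamma(t)+C.\tag{1.3}$$

*Moreover, $h(t)-ct$ has a finite limit if and only if $J_1$ has a finite second moment and, when $k>0$, $J_2$ has a finite first moment. The same statements hold for the left front.*

Thus the native's tail can delay the invasion without bound. For example, if $k>0$, $J_1$ has compact support and $J_2\asymp|x|^{-\alpha}$ with $1<\alpha<2$, then $ct-h(t)\asymp t^{2-\alpha}$.

Let $M(s)=\int_0^sT_1$ and $\nu(s)=\int_s^{2s}J_1$.

**Theorem 3 (acceleration).**

*(i) Let $k<1$ and let the invasion succeed. If (J1) holds, then $h'$ and $g'$ are bounded. If (J1) fails, then $h(t)/t$ and $-g(t)/t$ tend to infinity.*

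*(ii) Suppose in (i) that (J1) fails, that $\nu(s)>0$ for large $s$, and that*

$$M(s)\log(1/\nu(s))=o(s)\qquad(s\to\infty).\tag{1.4}$$

*Then*

$$h'(t)\sim-g'(t)\sim\mu u^*M(2h(t)).$$

*(iii) Let $k,b>1$ and $J_1\asymp|x|^{-\alpha}$ at infinity, with $1<\alpha\le2$. Then every solution satisfies $h-g=O(t^{2/\alpha})$. If $\liminf t^{-1}\int u\,dx>0$, then $h\asymp-g\asymp t^{2/\alpha}$. Such solutions exist when $b\ge b_0$.*

Condition (1.4) holds whenever $|x|^{-N}\le J_1(x)\le|x|^{-1-\delta}$ at infinity for some $N,\delta>0$, so no tail asymptotics are needed. It also holds for $J_1\asymp|x|^{-1}(\log|x|)^{-\beta}$ with $\beta>1$. If $J_1\sim\lambda|x|^{-\alpha}$, part (ii) gives

$$h(t)\sim\Big(\frac{2^{2-\alpha}\lambda\mu u^*}{2-\alpha}\,t\Big)^{1/(\alpha-1)}\quad(1<\alpha<2),\qquad h(t)\sim\lambda\mu u^*\,t\log t\quad(\alpha=2).$$

By (iii), strong competition changes the exponent. For $\alpha=2$ it prevents acceleration, although (J1) fails.

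For the last result, put

$$\tilde d=d_1+k-1,\qquad F(s)=\gamma(1-s)\big(b(ks-\tilde d)-s\big)-d_2s.$$

By [9, Theorems 1.1 and 1.2], a bounded range requires $\tilde d>0$. It forces $\max u\to0$ if $F$ has no zero in $[0,1]$. If $F$ has such a zero, their theorem allows one other outcome: $u$ tends to a positive constant on a nonempty null set. Remark 1.3 of [9] conjectures that this never happens.

**Theorem 4 (the conjecture is false).** *Suppose that $\tilde d>0$ and that $F$ has a zero in $[0,1]$. For all $J_1,J_2$ and $\mu$, there are initial data with $v_0\equiv1$ for which $h-g$ stays bounded but $\max_xu(t,x)\not\to0$.*

The condition in [9] for uniform vanishing is therefore necessary as well as sufficient.

Theorems 1 and 2 do not cover the degenerate line $b=1$, and we do not claim that (1.4) is optimal.

**Method.** We replace the KPP structure by a bounded strict supersolution of the linearization at the semi-wave (Lemma 4.1). It allows a barrier to move towards the true front at a rate proportional to their distance. This gives a squeezing argument in the spirit of Fife–McLeod [12] and Chen [3] that tolerates non-integrable errors.

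## 2. Preliminaries

Vector inequalities are componentwise, and $|\cdot|$ is the maximum norm. The positive constants $C$ and $\kappa$ may change from line to line. Statements about the left front follow by reflection.

Under (S), with $v^*=1-w^*$,

$$f'(E)=\begin{pmatrix}-1&k\\0&\gamma(1-b)\end{pmatrix}\ \ (b>1),\qquad f'(E)=\begin{pmatrix}-u^*&ku^*\\\gamma bv^*&-\gamma v^*\end{pmatrix}\ \ (b<1).$$

In the first case put $e=(k+1,1)$ and $e^*=(1,\frac{k+1}{\gamma(b-1)})$. In the second put $e=(1,1)$ and $e^*=(\frac1{u^*},\frac1{\gamma v^*})$. Then

$$f'(E)e<0,\qquad e^*f'(E)<0.\tag{2.1}$$

Write $\bar e=(e_1\mathbf 1_{\Omega_1},e_2)$.

**Barriers.** We use bounded Borel functions $P(t,x)\in\mathbb R^2$ that, for each $x$, are Lipschitz in $t$ apart from finitely many jumps. Put

$$\mathcal N_iP=\partial_tP_i-\mathcal A_iP_i-f_i(P).$$

Inequalities for $\mathcal N_iP$ are required for every $x$ and almost every $t$. Let $I(t)$ be open intervals.

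- An *upper barrier with range $I$* has only upward jumps, and satisfies $P_1\ge0$, $\mathcal N_1P\ge0$ in $I$, and $\mathcal N_2P\ge0$ in $\mathbb R$.
- A *lower barrier with range $I$* has only downward jumps, and satisfies $P_1\le0$ off $I$, $\mathcal N_1P\le0$ in $I$, and $\mathcal N_2P\le0$ in $\mathbb R$.

A solution is a barrier of both kinds, with range $(g,h)$.

**Lemma 2.1.** *Let $Q$ be a lower and $P$ an upper barrier on $[t_0,t_1]$, and let the range of $Q$ be contained in that of $P$. Suppose one of them takes values in $\{u\ge0,\ w\le1\}$. If $Q\le P$ at $t_0$, then $Q\le P$ on $[t_0,t_1]$.*

*Proof.* Let $D=Q-P$, and let $m(t)$ be the supremum of $(D_1)_+$ and $(D_2)_+$ over $[t_0,t]\times\mathbb R$. Where $D_1>0$ we have $Q_1>0$, so the point lies in both ranges.

For $j\neq i$ we can write $f_i(Q)-f_i(P)=O(1)D_i+\sigma_iD_j$. Here $\sigma_1=ku$ and $\sigma_2=\gamma b(1-w)$ can be evaluated at whichever of $P,Q$ we choose, so we may take $\sigma_i\ge0$. Hence $\partial_tD_i\le Cm$ wherever $D_i>0$. Jumps only decrease $D_i$. Thus $m(t)\le C\int_{t_0}^tm$, and $m=0$. ∎

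The same proof gives the usual scalar comparison principles.

Since $\int_{\mathbb R}|T_1(s+a)-T_1(s)|\,ds=|a|$, the inequality $\pm(Y-u(t,\cdot))\ge0$ implies, for every $\xi$,

$$\pm\Big(h'(t)-\mu\int Y(x)T_1(\xi-x)\,dx\Big)\le\mu\|Y\|_\infty|\xi-h(t)|.\tag{2.2}$$

We compare a solution with a barrier by continuation. Lemma 2.1 orders them while their ranges are nested. Then (2.2) gives a differential inequality that keeps the gap between corresponding endpoints positive, so the ranges stay nested.

Let $\Lambda_R(x)=(1-|x|/R)_+$. The following estimate is of a type used in [6, 7].

**Lemma 2.2.** *For every $\eta>0$ and all large $R$, we have $\mathcal A_i\Lambda_R\ge-\eta\Lambda_R$.*

*Proof.* Fix $r$. If $|x|\ge r$, then $\Lambda_R$ is convex on $[x-r,x+r]$. If $|x|<r$, then $\Lambda_R\ge1-2r/R$ on that interval. In both cases $J_i*\Lambda_R(x)\ge(1-2r/R)\Lambda_R(x)\int_{-r}^rJ_i$. Take $r$ large and then $R$ large. ∎

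**Lemma 2.3.** *If $b\ge1$ or $k<1$, every solution satisfies*

$$\limsup_{t\to\infty}\,\sup_xU\le E,\qquad\liminf_{t\to\infty}\,\inf_xw\ge0,\qquad\limsup_{t\to\infty}\,\limsup_{|x|\to\infty}w\le0.$$

*Proof.* Logistic comparison gives $u,v\le1+o(1)$ uniformly. This proves the second claim, and the first when $b\ge1$. If $b,k<1$, compare with the solution of $\bar U'=f(\bar U)$ starting at $(\sup u_0,\sup w_0)$. It tends to $E$ because $\sup w_0<1$.

For the third claim, let $0<\eta<\gamma$ and take $R$ from Lemma 2.2. Let $\theta'=\theta(\gamma-\eta-\gamma\theta)$ with $\theta(0)=\inf v_0$. If $[y-R,y+R]$ misses $(g(t_1),h(t_1))$, then $\theta(t)\Lambda_R(x-y)$ is a subsolution for $v$ up to time $t_1$. Hence $v(t_1,y)\ge\theta(t_1)$, and $\theta(t_1)\to1-\eta/\gamma$. ∎

**Lemma 2.4.** *Let $k<1$ and $r,\varepsilon>0$. There are $t_*$ and $R_*$ such that, for all large $t$ and all $x$, the bound $u(t,\cdot)\ge r$ on $[x-R_*,x+R_*]$ implies $U_i(t+t_*,x)\ge E_i-\varepsilon$ for $i=1,2$.*

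*Proof.* The solution of the Lotka–Volterra ODE $\bar U'=f(\bar U)$ with $\bar U(0)=(r,-1)$ tends to $E$. Choose $t_*$ with $|\bar U(t_*)-E|<\varepsilon/2$. Put $D(s,y)=\bar U(s)-U(t+s,y)$. For large $t$ we have $D(0,\cdot)\le0$ on the given interval. Set

$$\eta=\max_i\int J_i(y)\min\{1,|y|/R_*\}\,dy,\qquad W(y)=\eta+\min\{1,|y-x|/R_*\}.$$

Then $J_i*W\le2W$. Let $m(s)$ be the supremum of $(D_i)_+/W$ up to time $s$. Off the interval, $D_i/W\le C$. On it, $\partial_sD_i\le CmW$ wherever $D_i>0$, as in Lemma 2.1.

Hence $m(s)\le C+C\int_0^sm$, with $C$ independent of $R_*$. So $D_i(t_*,x)\le Ce^{Ct_*}\eta$, and $\eta\to0$ as $R_*\to\infty$. ∎

## 3. Existence of semi-waves

Assume (S) and (J1). Choose $\lambda$ so large that, on functions with values in $[0,E]$, the operators

$$H_i[\Phi]=\mathcal A_i\Phi_i+f_i(\Phi)+\lambda\Phi_i$$

preserve order and satisfy $d_iJ_i*\Phi_i\le H_i[\Phi]\le\lambda E_i$. With $N_1=0$ and $N_2=\infty$, the differential equations in (1.2) become

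$$\Phi_i(z)=\frac1c\int_z^{N_i}e^{-\lambda(y-z)/c}H_i[\Phi](y)\,dy.\tag{3.1}$$

A *truncated wave* of length $L$ is a pair $(c,\Phi)$ with the following properties. The profile $\Phi:\mathbb R\to[0,E]$ is nonincreasing and equals $E$ on $(-\infty,-L)$. Also $\phi=0$ on $[0,\infty)$, $\psi(+\infty)=0$, and (3.1) holds for $-L\le z<N_i$. The function $\Phi(x-ct)$ is then an upper barrier with range $(-\infty,ct)$.

**Lemma 3.1.** *For a semi-wave, $-\Phi_i'$ has a positive lower bound on each bounded subset of $\Omega_i$. For a truncated wave the same holds in $\Omega_i\cap(-L,\infty)$.*

*Proof.* Suppose $z_0=\sup\{\Phi_i>0\}<N_i$. Then $H_i>0$ near $z_0$, because $J_i(0)>0$. So (3.1) makes $\Phi_i$ positive to the right of $z_0$, which is absurd. It follows that $H_i>0$ on $\overline{\Omega_i}$. Now

$$-c\Phi_i'(z)=\frac\lambda c\int_z^\infty e^{-\lambda(y-z)/c}\big(H_i(z)-H_i(y)\mathbf 1_{y<N_i}\big)\,dy.$$

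Each $H_i$ is nonincreasing, and $H_2(+\infty)=0$. So the right side is positive and continuous up to the finite endpoints. ∎

**Lemma 3.2.** *For all $\varepsilon,L>0$ there is a truncated wave with $c=\max\{\varepsilon,\mathcal F[\phi]\}$. These waves satisfy $\psi(z)\to0$ as $z\to\infty$, uniformly in $\varepsilon$ and $L$.*

*Proof.* First take $N_2$ finite. Consider pairs $(c,\Phi)$ with $\varepsilon\le c\le\varepsilon+\mathcal F[u^*]$, where $\Phi:\mathbb R\to[0,E]$ is nonincreasing, equals $E$ on $(-\infty,-L)$, and has $\Phi_i=0$ on $[N_i,\infty)$. They form a compact convex subset of $\mathbb R\times L^1(-L,N_2)^2$. The expression $\max\{\varepsilon,\mathcal F[\phi]\}$ and the right side of (3.1) on $[-L,N_i]$ define a continuous self-map of this set. Schauder's theorem gives a fixed point.

The function $V=1-\psi$ is nondecreasing, satisfies $V(N_2)=1$, and solves

$$cV'+\mathcal A_2V+\gamma V\psi=0\quad\text{on }(0,N_2).$$

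Thus $cV'\le d_2V$, so $V>0$ on $[0,N_2]$.

Given $\eta$, take $R$ from Lemma 2.2, and let $N_2>2R$. The largest multiple of $\Lambda_R(\cdot-R)$ below $V$ touches $V$ at a point of $(0,2R)$. At that point $\mathcal A_2V\ge-\eta V$, so $\gamma\psi\le\eta$. Hence $\psi(2R)\le\eta/\gamma$. Now let $N_2\to\infty$, using Helly's theorem and dominated convergence in (3.1). ∎

Call a truncated wave *$\varepsilon$-slow* if $\mathcal F[\phi]\le c=\varepsilon$.

**Lemma 3.3.** *If for some $\varepsilon>0$ there is no $\varepsilon$-slow wave, then a semi-wave exists. Otherwise every solution satisfies $h-g=o(t)$.*

*Proof.* In the first case, the waves of Lemma 3.2 have $c=\mathcal F[\phi]>\varepsilon$. Let $L\to\infty$ along a subsequence. By (J1), the limit solves (3.1) with $c=\mathcal F[\phi]\ge\varepsilon$ and $\psi(+\infty)=0$.

By (3.1), $E'=\Phi(-\infty)$ is a zero of $f$ in $[0,E]$, and its first component is positive. So $E'=E$, unless $k,b>1$ and $E'$ is the unstable coexistence state.

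In that remaining case, $f'(E')$ has positive row sums. The function $W=E'-\Phi$ is positive by the proof of Lemma 3.1, and

$$\mathcal A_iW_i+(B(z)W)_i=-cW_i'\le0,\qquad B=\int_0^1f'(E'-sW)\,ds.$$

The matrix $B$ has nonnegative off-diagonal entries. Near $-\infty$, its row sums exceed some $\eta>0$. Place a tent from Lemma 2.2 in that region, and take its largest multiple lying below both $W_1$ and $W_2$. Where it touches $W_i$, we get $\mathcal A_iW_i+(BW)_i>0$, a contradiction. So the limit is a semi-wave.

In the second case, let $\Phi$ be $\varepsilon$-slow. Put $P=(\Phi+q\bar e)(z)$, where $z=x-\xi(t)$, $\xi'=2\varepsilon$, and $q>0$ is a small constant.

For $z<-L$ we have $\mathcal N_iP\ge-f_i(E+qe)\ge0$ by (2.1). For $z>-L$ in $\Omega_i$,

$$\mathcal N_iP\ge-\varepsilon\Phi_i'+f_i(\Phi)-f_i(P).$$

This is nonnegative where $z>0$ and $\psi\le1/4$, because $f_2(0,\cdot)$ decreases on $[0,1/2]$. On the remaining bounded set it is nonnegative for small $q$, by Lemma 3.1. So $P$ is an upper barrier with range $(-\infty,\xi)$.

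By Lemma 2.3, $P\ge U$ at a large time $t_0$ if $\xi(t_0)$ is large. By (2.2), the gap $a=\xi-h$ satisfies $a'\ge\varepsilon-C(q+a)\ge-Ca$ for small $q$. Hence $h(t)\le2\varepsilon t+C$. Since $\varepsilon$ is arbitrary, $h=o(t)$. ∎

**Lemma 3.4.** *A semi-wave exists in each of the following cases: $k<1$; $k\ge1$ and $b\ge b_0$; $k,b>1$ and there is a travelling wave with $c^*>0$.*

*Proof.* It suffices to find $c_1>0$ and a Lipschitz function $Q:\mathbb R\to[0,E]$, vanishing near $+\infty$, with $Q_1\not\equiv0$ and

$$c_1Q_i'+\mathcal A_iQ_i+f_i(Q)\ge0\quad\text{a.e.}\tag{3.2}$$

Indeed, translate so that $\sup\{Q_1>0\}=0$, and take $0<\varepsilon<\min\{c_1,\mathcal F[Q_1]\}$. Suppose $\Phi$ were $\varepsilon$-slow. For large $x_0$, Lemma 2.1 gives $Q(x+x_0-c_1t)\le\Phi(x-\varepsilon t)$ until the two fronts meet. At that time we obtain $Q_1\le\phi$, so $\mathcal F[Q_1]\le\varepsilon$, a contradiction. Lemma 3.3 then applies.

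Note that (3.2) holds automatically almost everywhere on $\{Q_i=0\}$.

*Case $k<1$.* Take $Q=(\frac{1-k}2\Lambda_R,0)$, with $\eta<\frac{1-k}2$ in Lemma 2.2. Then $\mathcal A_1Q_1+f_1(Q)>0$ on $(-R,R)$. The same holds at $\pm R$, since $J_1*\Lambda_R>0$ there.

*Case $k\ge1$, $b$ large.* Take $\eta=1/8$ and

$$Q_1=\tfrac14\Lambda_R,\qquad Q_2=\big(1-\tfrac1{2k}\big)\min\{1,(2\Lambda_R/\delta-1)_+\}.$$

Where $\Lambda_R\ge\delta$, we have $\mathcal A_1Q_1+f_1(Q)\ge Q_1/8$. On the rest of $[-R,R]$, this quantity is at least $\frac14(d_1J_1*\Lambda_R-(d_1+k)\delta)$, which is positive for small $\delta$. On the support of $Q_2$, for large $b$,

$$\mathcal A_2Q_2+f_2(Q)\ge-d_2+\frac{\gamma}{2k}\Big(\frac{b\delta}8-1\Big)>0.$$

This defines $b_0>1$. In both of these cases, compactness gives $c_1>0$ with

$$c_1|Q_i'|\le\mathcal A_iQ_i+f_i(Q)\quad\text{a.e.}\tag{3.3}$$

This construction does not use (J1).

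*Case of a travelling wave $\Psi$ with $c^*>0$.* The proof of Lemma 3.1, with $N_1=N_2=\infty$, gives $\Psi'<0$. Let $\tilde e$ be smooth and positive, equal to $e$ near $-\infty$ and to $(1,2b)$ near $+\infty$. Put $c_1=c^*/2$. For $\Psi-q\tilde e$, the left side of (3.2) equals

$$-c_1\Psi_i'-q\big(c_1\tilde e_i'+\mathcal A_i\tilde e_i+(f'(\Psi)\tilde e)_i\big)+O(q^2).$$

The bracket has negative limits at both ends, by (2.1) and $f'(0)(1,2b)^T=(1-k,-\gamma b)^T$. So the expression is nonnegative for small $q$. Since $f$ is cooperative, the componentwise positive part $Q=(\Psi-q\tilde e)_+$ satisfies (3.2). ∎

The proof of Theorem 1 is completed in Section 4.3.

## 4. Convergence to the semi-wave

Assume (S) and (J1), and fix a semi-wave $(c,\Phi)$.

### 4.1 A strict supersolution and two-front barriers

For $Y=(Y_1,Y_2)$ with $Y_1=0$ on $[0,\infty)$, define on $\Omega_i$

$$\mathcal L_iY=cY_i'+\mathcal A_iY_i+(f'(\Phi)Y)_i.$$

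Let $Z=-\Phi'$, with $Z_1=0$ on $[0,\infty)$. By (1.2), $Z_i$ is bounded and Lipschitz on $\Omega_i$, $Z(-\infty)=0$, and $\mathcal L_iZ=0$ almost everywhere.

**Lemma 4.1.** *There are $\beta>0$ and a bounded $\chi$, with $\chi_1=0$ on $[0,\infty)$ and $\chi(-\infty)=e$, such that $\chi_i$ is Lipschitz on $\Omega_i$ and*

$$\chi_i\ge1\ \text{ in }\Omega_i,\qquad\mathcal L_i\chi\le-2\beta\chi_i\ \text{ a.e. in }\Omega_i.$$

*Proof.* Let $\Delta=w^*-\psi$, which is positive and increasing. Since $f_2$ is quadratic in $w$ with leading coefficient $\gamma$,

$$\mathcal L_2(0,\Delta)=f_2(\Phi)+\partial_wf_2(\Phi)\Delta=f_2(\phi,w^*)-\gamma\Delta^2\le-\gamma\Delta^2.$$

Put $Y=\bar e+B(0,\Delta)$. For a large constant $B$, we get $\mathcal L_2Y\le-1$ on $[0,\infty)$. As $z\to-\infty$, $\mathcal LY\to f'(E)e<0$. Hence $\mathcal L_iY\le-\kappa$ on $\Omega_i\setminus[-R,0)$ for some $R$.

To treat $[-R,0)$, let $X=(\theta,0)$, where

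$$\theta(z)=\big(e^{\lambda_1(z+R+1)}-1\big)_+\mathbf 1_{z<0},\qquad c\lambda_1\ge d_1+\|\partial_uf_1(\Phi)\|_\infty.$$

Then $\mathcal L_1X\ge0$ on $\Omega_1$, and $\mathcal L_1X\ge c\lambda_1$ on $[-R,0)$. Also $\mathcal L_2X=\gamma b(1-\psi)\theta$ is nonnegative, with a positive lower bound on $[-R,0)$. So for large $A$ we have $\mathcal L_i(Y-AX)\le-\kappa$ on all of $\Omega_i$.

By Lemma 3.1 there is $A'$ with $A'Z\ge AX$. Then $\chi=Y-AX+A'Z$ satisfies $\chi\ge\bar e$ and $\mathcal L_i\chi\le-\kappa$. Since $\chi$ is bounded, the lemma follows. ∎

Define the nonincreasing function

$$\omega(s)=|E-\Phi(-s/2)|+T_1(s/2)+T_2(s/2)+\int_s^\infty T_1,$$

which tends to $0$. Write $h_r=h$ and $h_l=-g$. Given Lipschitz functions $\xi_r,\xi_l,q$ of $t$, put

$$L=\frac{\xi_r+\xi_l}2,\qquad z=\max\{x-\xi_r,\,-x-\xi_l\},\qquad P^\pm(t,x)=(\Phi\pm q\chi)(z).$$

The range of $P^\pm$ is $(-\xi_l,\xi_r)$, and $z\ge-L$.

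For a bounded scalar profile $Y$ we have $J_i*(Y\circ z)=(J_i*Y-I_i[Y])\circ z$, where

$$I_i[Y](z)=\int_{-\infty}^{-L}J_i(z-y)\big(Y(y)-Y(-2L-y)\big)\,dy.$$

This term measures the interaction of the two fronts. Splitting the integral at $-3L/2$ gives

$$|I_i[Y]|\le\operatorname{osc}_{(-\infty,-L/2]}Y+2\|Y\|_\infty T_i(L/2).$$

In particular $0\le I_i[\Phi_i]\le C\omega(L)$, and $I_i[\chi_i]\to0$ uniformly as $L\to\infty$.

**Lemma 4.2.** *There are $0<\delta\le\min\{1,c/2\}$ and $K\ge1+\|Z\|_\infty$ with the following property. Suppose $0\le q\le\delta$, $L\ge1/\delta$, and $|\xi_j'-c|\le\delta$ for $j=r,l$. Then, for $z\in\Omega_i$ and $j$ the index that attains the maximum defining $z$,*

$$\pm\mathcal N_iP^\pm\ge(q'+\beta q)\chi_i\pm(\xi_j'-c)Z_i\pm d_iI_i[\Phi_i].\tag{4.1}$$

*Consequently, $P^+$ is an upper barrier, or $P^-$ a lower barrier, if with the corresponding sign*

$$q'+\beta q\ge K\omega(L)+K\max_j\big(\mp(\xi_j'-c)\big)_+.\tag{4.2}$$

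*Finally, at any time when $\pm(P^\pm-U)\ge0$,*

$$\pm(h_j'-c)\le K\big(|\xi_j-h_j|+q+\omega(L)\big).\tag{4.3}$$

*Proof.* Using (1.2) and $z_t=-\xi_j'$, we compute

$$\pm\mathcal N_iP^\pm=q'\chi_i-q\mathcal L_i\chi\pm(\xi_j'-c)Z_i\pm d_iI_i[\Phi_i]+q\big(d_iI_i[\chi_i]-(\xi_j'-c)\chi_i'+O(q)\big).$$

For small $\delta$, the last bracket is at most $\beta$ in absolute value. Lemma 4.1 then gives (4.1).

The only jump occurs when $z$ decreases through $0$. It is upward for $P_1^+$ and downward for $P_1^-$. So (4.2) suffices when $K$ is large.

Lastly, $\mu\int P_1^\pm T_1(\xi_r-x)\,dx=c+O\big(q+\int_L^\infty T_1\big)$. So (4.3) follows from (2.2). ∎

### 4.2 Squeezing

**Proposition 4.3.** *There are $q_0,L_0>0$ with the following property. Suppose that $P^-\le U\le P^+$ at some time $t_0$, where the parameters of $P^\pm$ satisfy $q^\pm=q_0$ and $L_0\le\xi_j^-<h_j<\xi_j^+$ for $j=r,l$. Then for $t\ge t_0$,*

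$$\sup_{x\ge0}|U(t,x)-\Phi(x-h(t))|+|h'(t)-c|\le C\big(e^{-\kappa t}+\omega(\kappa t)\big).\tag{4.4}$$

*Proof.* **Constants.** Put

$$K_1=K+K^2/\beta,\qquad N=4K/\beta,\qquad\tau=\max\{1+NK/\beta,\ \beta^{-1}\log2\}.$$

Let $t_n=t_0+n\tau$ and $\omega_n=\omega(L_0+cn\tau/2)$. Choose $\varepsilon\le1/4$, $q_0$ and $1/L_0\le\delta$ so small that

$$K_1\varepsilon<e^{-K\tau},\qquad K\bar q+K_1\omega_0+\varepsilon\le\delta,\qquad\text{where }\bar q=\max\{q_0,\ K(\omega_0+\varepsilon)/\beta\}.$$

**The barriers.** We continue each of the two barriers separately, and drop the superscript $\pm$. Let $a=\pm(\xi_r-h)$ be the gap at the right front. Put $a_n=a(t_n)$, $q_n=q(t_n)$ and $\zeta_n=\min\{1,a_n\}$. Assuming $a_n>0$, define on $[t_n,t_{n+1}]$

$$
\begin{aligned}
q'+\beta q&=K(\omega_n+\varepsilon\zeta_n),\\
\pm(\xi_r'-c)&=Kq_ne^{-\beta(t-t_n)}+K_1\omega_n-\varepsilon\zeta_n,\\
\pm(\xi_l'-c)&=\delta .
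\end{aligned}
$$

Then $q\le\bar q$ and $|\xi_j'-c|\le\delta$. Hence $\omega(L)\le\omega_n$ and $\omega(\xi_l)\le\omega_n$, and (4.2) holds. Moreover,

$$q\le q_ne^{-\beta(t-t_n)}+\frac K\beta(\omega_n+\varepsilon\zeta_n).\tag{4.5}$$

While the ranges are nested, (4.3) applies. The left gap $a_l=\pm(\xi_l-h_l)$ satisfies $a_l'\ge-Ka_l$. By (4.5), the right gap satisfies $a'\ge-Ka-K_1\varepsilon\zeta_n$, so

$$a\ge a_ne^{-K\tau}-K_1\varepsilon\zeta_n>0.$$

By continuation and induction, $P^-\le U\le P^+$ for all $t\ge t_0$.

**Contraction.** Let $A_n=\pm(\xi_r(t_n)-ct_n)+Nq_n$. By (4.5) and the choice of $N$ and $\tau$,

$$
\begin{aligned}
A_{n+1}-A_n&\le\frac K\beta q_n+K_1\tau\omega_n-\varepsilon\tau\zeta_n-\frac N2q_n+\frac{NK}\beta(\omega_n+\varepsilon\zeta_n)\\
&\le-\frac N4q_n-\varepsilon\zeta_n+C\omega_n.
\end{aligned}
$$

Add these inequalities for the two signs. The quantity

$$G_n=A_n^++A_n^-=a_n^++a_n^-+N(q_n^++q_n^-)$$

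then satisfies

$$G_{n+1}\le G_n-\varepsilon\min\{1,G_n\}+C\omega_n.$$

Since $\omega_n\to0$, we have $G_n\le1$ for all large $n$. From then on, $G_{n+1}\le(1-\varepsilon)G_n+C\omega_n$. Therefore

$$G_n\le C\big((1-\varepsilon)^{n/2}+\omega_{\lfloor n/2\rfloor}\big).$$

**Conclusion.** On $[t_n,t_{n+1}]$, the definitions give $a^++a^-+q^++q^-\le C(G_n+\omega_n)$.

For $x\ge0$, either $z=x-\xi_r$ or $x-\xi_r<z\le-\xi_l$. In both cases $|\Phi(z)-\Phi(x-\xi_r)|\le\omega_n$. Since $\Phi$ is Lipschitz, $|P^\pm-\Phi(x-h)|\le C(G_n+\omega_n)$ for $x\ge0$. Together with (4.3) for both signs, this proves (4.4). ∎

### 4.3 Proof of Theorem 1, and of convergence in Theorem 2

Take $P^-$ with $q=q_0$ and $\xi_r=\xi_l=L_0$. Then $\sup P_i^-<E_i$. For large $|x|$, we have $P_1^-=0$ and $P_2^-\le-q_0/2$. If the invasion succeeds, Lemma 2.3 therefore gives $P^-\le U(t_0,\cdot)$ for large $t_0$.

The same lemma gives $U_i(t_0,\cdot)\le E_i+q_0/2$ everywhere, and $U(t_0,\cdot)\le(0,q_0)$ outside a compact set. So $U(t_0,\cdot)\le P^+$ if the $\xi_j^+$ are large. Thus (4.4) holds for every successful invasion.

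The hypotheses of Proposition 4.3 can also be met at $t_0=0$. Take $h_0>L_0$ and a compactly supported datum with

$$P^-\le U_0,\qquad0\le U_0\le\theta E\quad\text{for some }\theta<1.\tag{4.6}$$

By (4.4) and its reflection, this invasion succeeds and has speed $c>0$. In particular, alternative (b) fails. Applying (4.4) to this solution and to any other semi-wave proves uniqueness. With Lemma 3.3, this proves the dichotomy, and Lemma 3.4 gives the sufficient conditions.

Finally, suppose that (a) holds and that $\Psi$ is a travelling wave with $c^*\le0$. A translate of $\Psi(x-c^*t)$ is an upper barrier with range $\mathbb R$ that starts above the datum (4.6). This contradicts the success of that invasion. Theorem 1 is proved. ∎

### 4.4 The upper bound for the lag

By (2.1), $e^*\cdot f(\Phi)\ge\kappa|E-\Phi|$ near $-\infty$. For a bounded interval $I$, the symmetry of $J_i$ gives

$$\Big|\int_I\mathcal A_i\Phi_i\Big|\le d_i\int_I\int_{\mathbb R\setminus I}J_i(x-y)\,dy\,dx=2d_i\int_0^{|I|}T_i.$$

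Integrating (1.2) therefore yields $\int_{-t}^0|E-\Phi|\le C+C\int_0^tT_2$.

For $k>0$ it follows that $\int_0^t\omega\le C+C\Gamma(t)$. By (4.4),

$$\int_0^t|h'-c|\le C+C\Gamma(t).\tag{4.7}$$

For $k=0$, replace $J_2$ by a compactly supported kernel. This does not change $(u,g,h)$. The new system has a semi-wave by Theorem 1, and the invasion still succeeds by Lemmas 2.3 and 2.4. So (4.7) holds in this case too.

This proves the upper bound in (1.3). It also shows that $h(t)-ct$ converges when $\Gamma(\infty)<\infty$.

### 4.5 The lower bound for the lag

We construct an upper barrier that is slowed down by the interaction of the two fronts.

Choose $0\le\vartheta_1,\vartheta_2\in C_c^\infty(-1,0)$ with $\mathcal F[\vartheta_1]>0$, and put $\Theta=(k\vartheta_1,\vartheta_2)$. Since $\partial_wf_1(\Phi)=k\phi$, we can take $\vartheta_2$ so large on the support of $\vartheta_1$ that

$$\mathcal L_1\Theta\ge0,\qquad\mathcal L_2\Theta\ge-C\mathbf 1_{[-1,0]}.$$

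Take $\xi_r=\xi_l=L=\xi$ and

$$P=P^+-p(t)\Theta(z),$$

where $p\ge0$ is small and nonincreasing. Then $P_1\ge0$. Since $I_i[\Theta_i]\le0$, (4.1) gives

$$\mathcal N_iP\ge(q'+\beta q)\chi_i+(\xi'-c)Z_i+d_iI_i[\Phi_i]+p\mathcal L_i\Theta-Cp\big(p+q+|\xi'-c|\big).\tag{4.8}$$

Let $\sigma(t)=2\xi(t_0)+4c(t-t_0)$, so that $\sigma\ge2\xi$. Restricting the integral $I_2[\psi]$ to $y<-2\xi$ gives

$$I_2[\psi](z)\ge\big(\psi(-1)-\psi(0)\big)T_2(\sigma)\qquad(z\le0).$$

If $k>0$, take $p=\varepsilon_1T_2(\sigma)$ with a small constant $\varepsilon_1>0$. If $k=0$, take $p=0$. In both cases $d_iI_i[\Phi_i]+p\mathcal L_i\Theta\ge0$.

The flux of $P$ satisfies

$$\mu\int P_1T_1(\xi-x)\,dx\le c-\mu\phi(-1)\int_{\sigma}^\infty T_1-kp\,\mathcal F[\vartheta_1]+Cq.$$

Put $r(t)=\kappa\rho(\sigma(t))$ with a suitable $\kappa>0$. Then $p\le Cr$. By (2.2), after enlarging $K$, the inequality $U\le P$ implies

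$$h_j'\le c+K(|\xi-h_j|+q)-r.\tag{4.9}$$

Let $\varepsilon=(1+2K^2/\beta)^{-1}$, and define

$$\tilde q'+\beta\tilde q=-\frac{2K\varepsilon}\beta r',\qquad q=\tilde q+\frac{2K\varepsilon}\beta r,\qquad\xi'=c+K\tilde q-\varepsilon r,$$

with $\tilde q(t_0)>0$. Since $r$ is nonincreasing, $\tilde q$ is positive and integrable, and $\tilde q\le\tilde q(t_0)+Cr(t_0)$.

Choose $\tilde q(t_0)$ small, then $t_0$ large, and then $\xi(t_0)$ large. Then $p$, $q$ and $|\xi'-c|$ are uniformly small, and $U\le P$ at $t_0$ as in Section 4.3.

Since $q'+\beta q=2K\varepsilon r$, (4.8) gives

$$\mathcal N_iP\ge K\varepsilon r-Cr\big(p+q+|\xi'-c|\big)\ge0.$$

By (4.9), each gap $a=\xi-h_j$ satisfies $a'\ge-Ka$. Hence

$$h(t)\le\xi(t)\le ct+C-\varepsilon\int_{t_0}^tr\le ct+C-\kappa\Gamma(t).$$

The last step uses that $\Gamma$ is concave and nondecreasing, with $\Gamma(0)=0$.

Finally, $\Gamma(\infty)=\frac12\int_0^\infty x^2J_1\,dx+k\int_0^\infty xJ_2\,dx$, the last term being absent when $k=0$. Theorem 2 is proved. ∎

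## 5. Heavy tails: proof of Theorem 3

### 5.1 Part (i)

Write $\ell=h-g$. By Lemma 2.3,

$$h',\,-g'\le\mu(u^*+o(1))M(\ell).\tag{5.1}$$

Under (J1) the right side is bounded.

Put $r=(1-k)/4$. For large $t$ we have $f_1(U)\ge u(3r-u)$. So $(u,g,h)$ is a supersolution of the scalar free boundary problem with this reaction. For that problem, [1] proves the comparison principle, and spreading from every sufficiently long initial interval. By [4], spreading has infinite speed when (J1) fails. This proves (i).

### 5.2 Part (ii)

All times below are large. We show that the population stays close to the fronts. Call an interval *occupied from time $t$* if $u\ge r$ on it at all times $\ge t$.

**Extending an occupied interval.** Take $R$ from Lemma 2.2 with $\eta=r$. If $u(t,\cdot)\ge\theta>0$ on $[y-R,y+R]$, then $\min\{r,\theta e^{r(t'-t)}\}\Lambda_R(x-y)$ is a subsolution for $t'\ge t$. Thus

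$$u(t',y)\ge\min\{r,\theta e^{r(t'-t)}\}.\tag{5.2}$$

Let $[x_-,x_+]$ be occupied from time $t$ and have length at least $2s$. At outside points within distance $s$ of it, $J_1*u\ge r\nu(s)$. Hence, for a fixed $\kappa\le r$,

$$u(t+1,\cdot)\ge\kappa\nu(s)\quad\text{on }[x_--s,x_++s]\cap[g(t),h(t)].$$

Shorten this last interval by $R$ at each end. By (5.2), the result is occupied from time $t+\tau(s)$, where

$$\tau(s)=1+\frac1r\log\frac r{\kappa\nu(s)}.$$

As $s\to\infty$ we have $\tau(s)\to\infty$, and $\tau(s)M(s)=o(s)$ by (1.4).

**Iteration.** Fix $0<\varepsilon<u^*/2$. Since the invasion succeeds, we can start with a very long interval $I_0$ that is occupied from some time $t_0$ and lies at distance at least $R$ from the fronts.

Given $I_n$, of length $B_n$ and occupied from time $t_n$, define $s_n$ by

$$M(s_n)=\varepsilon M(B_n).$$

The function $M$ is concave, strictly increasing and unbounded, so $s_n\le\varepsilon B_n$. The extension step gives $I_{n+1}$, occupied from $t_{n+1}=t_n+\tau(s_n)$.

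If $I_0$ is long enough that $s_0\ge3R$, the intervals increase, and $B_n,s_n\uparrow\infty$. Put $\ell_n=\ell(t_n)$ and $\sigma_n=s_n/B_n$. By construction,

$$\min\{B_n+s_n,\ell_n\}-2R\le B_{n+1}\le B_n(1+2\sigma_n).\tag{5.3}$$

In particular $\sum\sigma_n=\infty$.

For $t\ge t_n$, (5.1) and concavity give $\ell'/\ell\le CM(B_n)/B_n$. Also $\tau(s_n)M(B_n)=o(s_n)$. Hence

$$\ell_{n+1}\le\ell_n\big(1+o(\sigma_n)\big).\tag{5.4}$$

**The population catches up.** Suppose that $\ell_n>B_n+s_n$ for all large $n$. Then (5.3) and (5.4) give

$$\frac{\ell_{n+1}}{B_{n+1}}\le\frac{\ell_n}{B_n}\cdot\frac{1+o(\sigma_n)}{1+\sigma_n/2}.$$

So $\ell_n/B_n\to0$, contradicting $\ell_n\ge B_n$.

Thus $\ell_n-B_n\le s_n$ for arbitrarily large $n$. For any large such $n$, the same inequalities give $\ell_{n+1}-B_{n+1}\le2R+o(s_n)\le s_{n+1}$. By induction, for all large $n$,

$$\ell_n-B_n\le s_n,\qquad\ell_{n+1}-\ell_n=o(s_n).$$

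**The flux.** Let $t\in[t_n,t_{n+1}]$ with $n$ large. The interval $I_{n-1}$ has been occupied for a time at least $\tau(s_{n-1})$, which tends to infinity. By Lemma 2.4, $u(t,\cdot)\ge u^*-\varepsilon$ on $(g,h)$ outside a set of measure at most

$$\ell_{n+1}-B_{n-1}+2R_*\le2s_n.$$

Since $T_1$ is nonincreasing and $M(2s_n)\le2\varepsilon M(\ell)$,

$$h',\,-g'\ge\mu(u^*-\varepsilon)\big(M(\ell)-M(2s_n)\big)\ge\mu(u^*-\varepsilon)(1-2\varepsilon)M(\ell).$$

With (5.1), this gives $h'\sim-g'\sim\mu u^*M(\ell)$. So $\ell\sim2h$, and $M(\ell)\sim M(2h)$ by concavity. This proves (ii).

### 5.3 Part (iii)

**The population spreads at most linearly.** For small $q>0$, both components of $f$ are negative at $E+qe$ and at $q(1,2b)$. We may also assume $3bkq<k-1$.

Let $P$ be a smooth profile with $P'<0$, $P(-\infty)=E+qe$ and $P(+\infty)=q(1,2b)$. Then $\mathcal A_iP_i+f_i(P)<0$ outside a compact set. So $P(x-Ct-x_0)$ is an upper barrier with range $\mathbb R$ when $C$ is large. By Lemma 2.3, it lies above $U$ at a large time $t_0$ if $x_0$ is large.

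Hence, for some $C_1$, we have $w\le3bq$ when $|x|\ge C_1t$ and $t\ge t_0$. We may also assume that $u(t_0,\cdot)$ is supported in $[-C_1t_0,C_1t_0]$. It follows that, on all of $\mathbb R$,

$$u_t\le\mathcal A_1u-\kappa u+C\mathbf 1_{[-C_1t,C_1t]}.$$

**Upper bound.** Fix $t$. On $[t_0,t]$, compare $u$ with the stationary solution whose source is frozen at time $t$. This gives

$$u(t,\cdot)\le C\sum_{n\ge0}\theta^nJ_1^{*n}*\mathbf 1_{[-C_1t,C_1t]},\qquad\theta=\frac{d_1}{d_1+\kappa}<1.$$

Now $h'=\mu\int_h^\infty J_1*u$. Also, for $y>0$,

$$\int_y^\infty J_1^{*n}\le nT_1(y/n)\le Cn^\alpha y^{1-\alpha}.$$

So $h'\le Cth^{1-\alpha}$, that is $(h^\alpha)'\le Ct$, whenever $h\ge2C_1t$. Integrate from the last time at which $h\le2C_1t$, or from $t_0$ if there is none. This gives $h^\alpha\le C(t^\alpha+t^2)\le Ct^2$.

**Lower bound.** If $\int u\,dx\ge\kappa t$, then the upper bound gives

$$h',\,-g'\ge\mu T_1(\ell)\int u\,dx\ge\kappa t^{2/\alpha-1}.$$

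Integration gives the claim.

**Existence of such solutions.** Let $b\ge b_0$, and take $Q$ and $c_1$ from (3.3). Decrease $c_1$ so that $c_1\le\mu\int Q_1(x)T_1(R-x)\,dx$. Choose data with $h_0>R$ and $U_0\ge Q$.

For every $|c'|\le c_1$, the function $Q(x-c't)$ is a lower barrier with range $(c't-R,c't+R)$. By (2.2), its gaps satisfy $a'\ge-Ca$. So $u(t,x)\ge1/4$ for $|x|\le c_1t$. ∎

## 6. The counterexample: proof of Theorem 4

The idea is to add narrower and narrower spikes to a vanishing datum. Each spike delays uniform decay while hardly affecting the fronts.

Take $v_0\equiv1$, so that $0\le w\le1$ and $w(t,\cdot)\in L^1$. Let $F(s_*)=0$ with $s_*\in[0,1]$. Since $F(0),F(1)<0$, we have $0<s_*<1$. The formula for $F$ then gives $ks_*>\tilde d$. Put $y_*=(ks_*-\tilde d,s_*)$.

For $|x|<h_0$, the function $U(\cdot,x)$ solves

$$y_i'=m_i(t)-d_iy_i+f_i(y),\tag{6.1}$$

with $m_i=d_i(J_i*U_i)(t,x)$. Whenever $m_1\ge0$ and $0\le m_2\le d_2$, the system (6.1) is cooperative on the invariant strip $\{y_1\ge0,\ 0\le y_2\le1\}$. The point $y_*$ is a constant subsolution.

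**Step 1: large values never decay.** *There is $A$, independent of $m$, such that no solution in the strip with $y_1(0)\ge A$ tends to $0$.*

We have

$$y_1'\ge-y_1(\tilde d+y_1),\qquad(1-y_2)'\le d_2+\gamma-\gamma by_1(1-y_2).$$

Let $Y'=-Y(\tilde d+Y)$ with $Y(0)=A$. Then

$$y_1\ge Y,\qquad1-y_2(\tau)\le\exp\Big(-\gamma b\int_0^\tau Y\Big)+(d_2+\gamma)\tau.$$

As $A\to\infty$, $Y(t)$ increases to $\tilde d/(e^{\tilde dt}-1)$, which is not integrable at $0$. Choosing $\tau$ small and then $A$ large gives $y(\tau)\ge y_*$. This inequality persists for all later times.

**Step 2: small solutions decay.** Put $|y|_*=\max\{2b|y_1|,|y_2|\}$ and $\|U(t)\|_*=\sup_x|U(t,x)|_*$. Set

$$\delta=\min\Big\{\frac12,\frac{\tilde d}{4k}\Big\},\qquad\beta=\min\Big\{\frac{\tilde d}2,\frac\gamma4\Big\},\qquad\ell_*=\frac{\tilde d}{4d_1\|J_1\|_\infty}.$$

For $q\le\delta$, let $P=qe^{-\beta(t-t_0)}\big(\frac1{2b}\mathbf 1_{(g,h)},1\big)$. As long as $\ell=h-g\le\ell_*$,

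$$\mathcal N_1P\ge(\tilde d/2-\beta)P_1\ge0\ \text{ in }(g,h),\qquad\mathcal N_2P\ge(\gamma/4-\beta)P_2\ge0.$$

Therefore, as long as $\ell\le\ell_*$,

$$\|U(t_0)\|_*\le\delta\quad\Longrightarrow\quad\|U(t)\|_*\le\|U(t_0)\|_*e^{-\beta(t-t_0)}\quad(t\ge t_0).\tag{6.2}$$

Fix $h_0<\ell_*/2$. Call $u_0$ *tame* if $\ell(\infty)<\ell_*$ and $\|U(t)\|_*\to0$. We have $\ell'\le\mu\ell\|u\|_\infty$. So by (6.2), $u_0$ is tame if and only if, at some time $t_0$,

$$\|U(t_0)\|_*<\delta\quad\text{and}\quad\ell(t_0)\exp\Big(\frac{\mu\|U(t_0)\|_*}{2b\beta}\Big)<\ell_*.\tag{6.3}$$

Small data are tame. By Step 1, every tame datum has $u_0(0)<A$.

**Step 3: continuous dependence.** On the whole line,

$$u_t=d_1\mathbf 1_{(g,h)}J_1*u-d_1u+f_1(U).$$

Consider two solutions with the same $h_0$ and $v_0$, and with uniformly bounded data. Gronwall's inequality, with the shift estimate used in (2.2), gives

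$$\|\tilde U-U\|_{L^1}+|\tilde h-h|+|\tilde g-g|\le Ce^{Ct}\|\tilde u_0-u_0\|_{L^1}.$$

Let $\tilde u_0\to u_0$ in $L^1$, and work on a bounded time interval. The convolutions converge uniformly, because the kernels are bounded. Since $h$ and $-g$ are strictly increasing, the time during which a point lies in only one of the two ranges tends to $0$ uniformly.

Gronwall's inequality at each fixed $x$ now gives, uniformly in $x$,

$$|\tilde U-U|(t,x)\le C|\tilde u_0-u_0|(x)+o(1).\tag{6.4}$$

**Step 4: adding a spike.** *Let $u_0$ be tame and $n\ge1$. There are $s>0$ and $\varepsilon\in(0,h_0)$ such that $u_0+s\Lambda_\varepsilon$ is tame and its solution satisfies $\|U^\varepsilon(t)\|_*>\delta$ for $0\le t\le n$.*

Let $m(t)$ be the forcing at $x=0$ of the solution with datum $u_0$. Then $m(t)\to0$. Let $y^s$ solve (6.1) with $y^s(0)=(u_0(0)+s,0)$. As in Step 2, whenever $|y|_*\le\delta$, the upper right derivative of $|y|_*$ is at most $-\beta|y|_*+|m|_*$.

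Choose $t_1\ge n$ such that $|m|_*<\beta\delta$ on $[t_1,\infty)$. Then $y^s\to0$ as soon as $|y^s(t)|_*\le\delta$ at some $t\ge t_1$. So the set of $s\ge0$ with $y^s\to0$ is open in $[0,\infty)$. It contains $0$, and it is bounded by Step 1.

Let $\bar s>0$ be the least point outside this set. Then $|y^{\bar s}(t_1)|_*>\delta$. Fix $s\in(0,\bar s)$ with $|y^s(t_1)|_*>\delta$.

Now let $\varepsilon\to0$. By Step 3 and continuous dependence for (6.1), the following hold uniformly on bounded time intervals:

$$U^\varepsilon(t,x)=U(t,x)+o(1)\quad(|x|\ge\varepsilon),\qquad U^\varepsilon(t,x)=y^{s\Lambda_\varepsilon(x)}(t)+o(1)\quad(|x|<\varepsilon).$$

Also $\ell^\varepsilon\to\ell$.

Since $0\le y^{s\Lambda_\varepsilon(x)}\le y^s$ and $y^s(t)\to0$, condition (6.3) holds for $U^\varepsilon$ at a fixed large time once $\varepsilon$ is small. So the new datum is tame. For small $\varepsilon$ we also have $|U^\varepsilon(t_1,0)|_*>\delta$. By (6.2), $\|U^\varepsilon(t)\|_*>\delta$ for all $t\le t_1$.

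**Step 5: the limit.** Starting from a small datum, iterate Step 4 to obtain tame data $u_0^n=u_0^{n-1}+s_n\Lambda_{\varepsilon_n}$. Since $u_0^n(0)<A$, we have $\sum s_n\le A$. So $u_0^n$ converges uniformly to an admissible datum.

By Step 3, the solution with this datum satisfies

$$h(t)-g(t)\le\ell_*\quad\text{and}\quad\|U(t)\|_*\ge\delta\qquad\text{for all }t\ge0.$$

Suppose $\max u\to0$. Since $\inf_xv(t,x)>0$ for each $t$, comparison with a logistic ODE gives $v\to1$ uniformly. Then $\|U(t)\|_*\to0$, a contradiction. ∎
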